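\documentclass{amsart}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\FSeq}{\Nat^{*}}
\newcommand{\BSeq}{\{0,1\}^{*}}
\newcommand{\nil}{\mathit{nil}}
\newcommand{\lh}[1]{\lvert #1\rvert}
\newcommand{\cov}{\mathrel{\lhd}}
\newcommand{\pos}{\mathrel{\ltimes}}
\newcommand{\elm}{\mathrel{\epsilon}}
\newcommand{\meets}{\between}
\newcommand{\amp}{\mathbin{\&}}
\newcommand{\imp}{\rightarrow}
\newcommand{\defeqiv}{\stackrel{\textup{def}}{\iff}}
\newcommand{\defeql}{\stackrel{\textup{def}}{=}}
\newcommand{\Ip}{\mathcal{I}p}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\FBaire}{\mathcal{B}}
\newcommand{\FCantor}{\mathcal{C}}
\newcommand{\FNat}{\mathcal{N}}
\newcommand{\FReal}{\mathcal{R}}
\newcommand{\FUInt}{\mathcal{I}[0,1]}
\newcommand{\Cont}{\mathrm{PoPC}}
\newcommand{\mBI}{\mathrm{BI}_{\mathbf{M}}}
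\newcommand{\dBI}{\mathrm{BI}_{\mathbf{D}}}
\newcommand{\pBI}{\Pi^0_1\text{-}\mBI}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\wDC}{\mathrm{wDC}}
\newcommand{\FAN}{\mathrm{FAN}}
\newcommand{\HB}{\mathrm{HB}}
\newcommand{\MF}{\mathbf{MF}}
\newcommand{\IZF}{\mathbf{IZF}}
\newcommand{\weak}{{\bigcirc}}
\newcommand{\tv}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\cl}{cl}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[The exact strength of pointfree continuity]{The exact strength of the principle of pointfree continuity}
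\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawai and Sambin showed that their principle of pointfree continuity, for maps from the formal Baire space or the formal unit interval to the natural numbers, is equivalent to spatiality of the domain. They asked whether spatiality or bi-spatiality is necessary in general. We answer this question for every positive topology $\cS$. Their equivalence extends to all regular $\cS$, but not to all $\cS$. The principle holds for all codomains if and only if $\cS$ is spatial and satisfies a weak form of reducibility. Impredicatively this condition is bi-spatiality, while in the Minimalist Foundation it is strictly weaker. For the formal Baire space it amounts to monotone bar induction together with a weak form of dependent choice, and for the formal reals to the fan theorem together with the binary case of that form of choice.

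We also show that the resulting hierarchy of continuity principles for the Baire space is strict. In particular, decidable, $\Pi^0_1$ monotone and monotone bar induction are pairwise inequivalent over intuitionistic set theory with dependent choice.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:Intro}
Brouwer's analysis of functions on choice sequences combines a continuity principle with bar induction. Kawai and Sambin \cite{KS} gave a pointfree account of this analysis. Their \emph{principle of pointfree continuity} $\Cont_{\cS,\cT}$ says that a relation between the bases of positive topologies $\cS$ and $\cT$ is a formal map as soon as it carries ideal points to ideal points. The principle holds if $\cS$ is bi-spatial, that is, spatial and reducible. Their main results are two partial converses \cite[Theorems 3.10 and 4.3]{KS}. Let $\cS$ be the formal Baire space $\FBaire$ or the formal unit interval $\FUInt$, and let $\cT$ be the topology $\FNat$ of natural numbers, or let it range over the topologies with the greatest positivity. Then the principle is equivalent to spatiality of $\cS$, and so to monotone bar induction $\mBI$ or to the Heine--Borel theorem, respectively. At the end of \cite[Section 2]{KS} they ask whether spatiality or bi-spatiality is necessary for the principle in general.

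In this paper we answer the question for arbitrary $\cS$ and remove the restriction on $\cT$. We first determine when $\Cont_{\cS,\FNat}$ holds (Theorem~\ref{thm:Nat}). It is equivalent to spatiality for every regular $\cS$, and here $\FNat$ may be replaced by any topology with a point and the greatest positivity (Theorem~\ref{thm:Regular}). Without regularity the equivalence fails for $\FNat$, but it holds for a codomain with three basic opens.

Our main theorem concerns the unrestricted principle $\Cont_{\cS}$, which asserts $\Cont_{\cS,\cT}$ for all $\cT$. We show that
\[
  \Cont_{\cS} \iff \cS \text{ is spatial and weakly reducible}
\]
(Theorem~\ref{thm:Main}). Reducibility asserts that certain ideal points exist. Weak reducibility allows us to assume that they exist whenever we are proving a small proposition. For the two topologies studied in \cite{KS}, the theorem gives
\[
  \Cont_{\FBaire} \iff \mBI + \wDC_{\Nat},
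  \qquad
  \Cont_{\FUInt} \iff \FAN + \wDC_{2},
\]
where $\FAN$ is the fan theorem and $\wDC_{\Nat}$, $\wDC_2$ are weak forms of dependent choice; see Sections~\ref{sec:Baire} and~\ref{sec:Real}.

Impredicatively, the main theorem says that $\Cont_{\cS}$ is equivalent to bi-spatiality. One would like to have this simpler statement predicatively, but we show in Section~\ref{sec:Indep} that it is unprovable even for $\cS=\FBaire$. More generally, none of the implications
\begin{multline}\label{eq:Chain}
  \FBaire\text{ is bi-spatial}
  \implies \Cont_{\FBaire}
  \implies \Cont_{\FBaire,\FNat}\\
  \implies \Pi^0_1\text{-}\Cont_{\FBaire,\FNat}
  \implies \mathrm{D}\text{-}\Cont_{\FBaire,\FNat}
\end{multline}
can be reversed (Theorem~\ref{thm:Strict}). The last three statements are the variants considered in \cite[Section 3]{KS}, and they remain distinct in the presence of dependent choice.

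Reducibility and its connection with paths in trees were studied by Ciraulo and Sambin \cite{CS}. Our models follow the method of Fourman and Hyland \cite{FH}. Lubarsky and Diener \cite{LD} separated the corresponding versions of the fan theorem; we compare their results with ours in Remark~\ref{rem:Compare}.

\subsection*{Remark on foundations}
Sections~\ref{sec:General}--\ref{sec:Real} are carried out in the extensional level of the Minimalist Foundation \cite{Maietti}, with inductively generated covers and coinductively generated positivities \cite{MMR}. We call this theory $\MF$. It distinguishes sets from collections, and \emph{small} propositions, whose quantifiers range over sets, from arbitrary ones. A subset of a set $S$ is a small propositional function on $S$. The subsets of $S$ form a collection $\mathcal{P}(S)$, and $\mathcal{P}(1)$ is the collection of small propositions up to equivalence. As in \cite{KS}, the cover and the positivity of a positive topology are small, and ``impredicatively'' means that each $\mathcal{P}(S)$ is taken to be a set. No choice principle is assumed, not even unique choice. In Section~\ref{sec:Indep} the metatheory is $\mathbf{ZFC}$.

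\begin{notation}
We write $a \elm U$ for membership in a subset, and $U \meets V$ if $U\cap V$ is inhabited. For a relation $s\subseteq S\times T$, the image of $U\subseteq S$ is $s_*U$, the inverse image of $V\subseteq T$ is $s^-V$, and $s^*V \defeql \{a\in S \mid s_*\{a\}\subseteq V\}$. The empty sequence is $\nil$, concatenation is $*$, and $\lh{a}$ is the length of $a$. The initial segment of length $k$ of a finite or infinite sequence $\xi$ is $\overline{\xi}k$.
\end{notation}

\section{The principle for arbitrary positive topologies}\label{sec:General}

\subsection{Positive topologies and their points}
We recall the definitions of \cite[Section 2]{KS} in a form convenient for us. A \emph{cover} on a set $S$ is a relation $a\cov U$ between elements and subsets of $S$ such that
\[
  \frac{a\elm U}{a\cov U}
  \qquad
  \frac{a\cov U\quad U\cov V}{a\cov V}
  \qquad
  \frac{a\cov U\quad a\cov V}{a\cov U\downarrow V}.
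\]
Here $U\cov V$ means that $a\cov V$ for all $a\elm U$, and $U\downarrow V$ consists of those $c$ such that $c\cov\{a\}$ and $c\cov\{b\}$ for some $a\elm U$ and $b\elm V$. We often omit the braces of singletons. A subset $Z$ \emph{splits} the cover if $a\elm Z$ and $a\cov U$ imply $Z\meets U$.

A \emph{positivity} on $S$ is a relation $a\pos V$ such that the operator $\cJ V\defeql\{a\in S\mid a\pos V\}$ satisfies
\[
  \cJ V\subseteq V,
  \qquad
  \cJ U\subseteq V\imp \cJ U\subseteq\cJ V.
\]
A subset $Z$ is \emph{formal closed} if $Z=\cJ Z$, so $\cJ V$ is the largest formal closed subset of $V$. A \emph{positive topology} $\cS=(S,\cov,\pos)$ consists of a cover and a positivity which are \emph{compatible}: every formal closed subset splits the cover. The positivity is the \emph{greatest} compatible one exactly when, conversely, every subset which splits the cover is formal closed. We write $U\pos V$ for $U\meets\cJ V$.

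An \emph{ideal point}, or simply a \emph{point}, is an inhabited formal closed subset $\alpha$ which is \emph{filtering}: $a,b\elm\alpha$ implies $\alpha\meets(a\downarrow b)$. With $\alpha$ ranging over the points of $\cS$, put
\[
  a\cov_{\Ip}U\defeqiv\forall\alpha\,(a\elm\alpha\imp\alpha\meets U),
  \qquad
  a\pos_{\Ip}U\defeqiv\exists\alpha\,(a\elm\alpha\subseteq U).
\]
These propositions are not small. The topology $\cS$ is \emph{spatial} if $a\cov_{\Ip}U$ always implies $a\cov U$, \emph{reducible} if $a\pos U$ always implies $a\pos_{\Ip}U$, and \emph{bi-spatial} if it is both.

A relation $s\subseteq S\times T$ is a \emph{formal map} from $\cS$ to $\cT$ if, for all $b,c\in T$ and $V\subseteq T$,
\begin{enumerate}
\item[(FM1)] $S\cov_{\cS}s^-T$;
\item[(FM2)] $s^-b\downarrow s^-c\cov_{\cS}s^-(b\downarrow c)$;
\item[(FM3)] $b\cov_{\cT}V\imp s^-b\cov_{\cS}s^-V$;
\item[(FM4)] $s^-b\pos_{\cS}s^*V\imp b\pos_{\cT}V$.
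\end{enumerate}
We say that $s$ \emph{preserves points} if $s_*\alpha$ is a point of $\cT$ for every point $\alpha$ of $\cS$.

\begin{definition}
$\Cont_{\cS,\cT}$ is the statement that every relation $s\subseteq S\times T$ which preserves points is a formal map. $\Cont_{\cS}$ is the schema consisting of $\Cont_{\cS,\cT}$ for all positive topologies $\cT$, which may depend on parameters.
\end{definition}

\begin{lemma}[{\cite[Propositions 2.14 and 2.28]{KS}}]\label{lem:KS}
Let $\cS$ be spatial and let $s\subseteq S\times T$ preserve points. Then $s$ satisfies \textup{(FM1)--(FM3)}. If $\cT$ has the greatest positivity, then $s$ is a formal map.
\end{lemma}

\subsection{Necessity of spatiality}
A single finite codomain detects spatiality. Let $\mathbf{3}$ be the positive topology with base $\{0,1,2\}$ and
\[
  i\cov V\defeqiv(\exists j\elm V)\,i\le j,
  \qquad
  i\pos V\defeqiv(\forall j\ge i)\,j\elm V.
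\]
It has the greatest positivity, and its points are the upward closed subsets containing $2$.

\begin{proposition}\label{prop:Three}
For every positive topology $\cS$, the following are equivalent.
\begin{enumerate}
\item $\cS$ is spatial.
\item $\Cont_{\cS,\cT}$ holds for all $\cT$ with the greatest positivity.
\item $\Cont_{\cS,\mathbf{3}}$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:KS}, only (3 $\Rightarrow$ 1) needs a proof. Suppose that $a\cov_{\Ip}U$, and define $s$ by $s^-0=\{a\}$, $s^-1=U$ and $s^-2=S$. For each point $\alpha$ we have $2\elm s_*\alpha$, and $0\elm s_*\alpha$ implies $1\elm s_*\alpha$. Thus $s$ preserves points. Applying (FM3) to $0\cov\{1\}$, we obtain $a\cov U$.
\end{proof}

We turn to the codomain $\FNat$. Its base is $\Nat$, both $n\cov V$ and $n\pos V$ mean $n\elm V$, and its points are the singletons. Consider the following two instances of spatiality:
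\begin{enumerate}
\item[(G)] if every point meets $U$, then $S\cov U$;
\item[(E)] if no point contains $a$, then $a\cov\emptyset$.
\end{enumerate}

\begin{lemma}\label{lem:G}
If $\cT$ has a point, then $\Cont_{\cS,\cT}$ implies that $\cS$ satisfies \textup{(G)}.
\end{lemma}
\begin{proof}
Let $\beta$ be a point of $\cT$, and suppose that every point of $\cS$ meets $U$. The relation $s=U\times\beta$ sends every point to $\beta$. By (FM1), $S\cov s^-T\subseteq U$.
\end{proof}

\begin{theorem}\label{thm:Nat}
For every positive topology $\cS$, the principle $\Cont_{\cS,\FNat}$ holds if and only if $\cS$ satisfies \textup{(G)} and \textup{(E)}.
\end{theorem}
\begin{proof}
Assume $\Cont_{\cS,\FNat}$. Lemma~\ref{lem:G} gives (G). If no point contains $a$, then $s=(S\times\{0\})\cup\{(a,1)\}$ sends every point to $\{0\}$. By (FM2),
\[
  a\elm s^-0\downarrow s^-1\cov s^-(0\downarrow1)=\emptyset,
\]
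which proves (E).

Conversely, assume (G) and (E), and let $s$ preserve points. Every point meets $s^-\Nat$, so (FM1) follows from (G). Condition (FM2) is trivial for $n=m$. If $n\ne m$, no point contains an element of $s^-n\downarrow s^-m$, so (FM2) follows from (E). Conditions (FM3) and (FM4) hold for every relation into $\FNat$.
\end{proof}

Recall the definition of regularity. Put $b^{\perp}\defeql\{c\in S\mid c\downarrow b\cov\emptyset\}$, and write $b\lll a$ if $S\cov b^{\perp}\cup\{a\}$. Then $\cS$ is \emph{regular} if $a\cov\{b\in S\mid b\lll a\}$ for all $a\in S$.

\begin{theorem}\label{thm:Regular}
Let $\cS$ be regular, and let $\cT$ be any positive topology with a point and with the greatest positivity. Then $\Cont_{\cS,\cT}$ is equivalent to spatiality of $\cS$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:KS} and~\ref{lem:G}, it suffices to derive spatiality from (G). This is a standard argument for regular locales. Suppose that $a\cov_{\Ip}U$ and $b\lll a$. Every point meets $b^{\perp}\cup\{a\}$, and hence meets $b^{\perp}\cup U$. By (G) we have $S\cov b^{\perp}\cup U$, so
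\[
  b\cov(b^{\perp}\cup U)\downarrow b=(b^{\perp}\downarrow b)\cup(U\downarrow b)\cov U.
\]
Therefore $a\cov U$ by regularity.
\end{proof}

The formal Baire space, its spreads and the formal unit interval are regular. Hence Theorem~\ref{thm:Regular} contains the equivalences with spatiality in \cite[Theorem 3.10, Proposition 3.26 and Theorem 4.3]{KS}. Regularity cannot be omitted.

\begin{example}
Let $\cS$ have the base and the cover of $\mathbf{3}$, and let $\cJ V$ be the union of those among $\{2\}$ and $\{0,1,2\}$ which are contained in $V$. Both subsets are points. The first gives (G) and the second gives (E), so $\Cont_{\cS,\FNat}$ holds. A formal closed subset containing $1$ also contains $0$. Thus $1\cov_{\Ip}\{0\}$, although $1\cov\{0\}$ is false, and $\cS$ is not spatial.
\end{example}

\subsection{Weak reducibility}
For an arbitrary proposition $\varphi$, define
\[
  \weak\varphi\defeqiv\bigl(\forall P\colon\mathcal{P}(1)\bigr)\bigl[(\varphi\imp P)\imp P\bigr].
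\]
This is the Russell--Prawitz modality (cf.\ Aczel \cite{Aczel}), with $P$ ranging over small propositions. It is monotone and $\varphi$ implies $\weak\varphi$. If $\varphi$ is equivalent to a small proposition, then $\weak\varphi$ implies $\varphi$.

\begin{definition}
A positive topology is \emph{weakly reducible} if $a\pos U$ implies $\weak(a\pos_{\Ip}U)$ for all $a\in S$ and $U\subseteq S$.
\end{definition}

To obtain reducibility from the continuity principle, one would like to use the codomain $(S,\cov_{\Ip},\pos_{\Ip})$. Predicatively this is not a positive topology, since its relations are not small. The next lemma provides a substitute.

\begin{lemma}\label{lem:Prune}
Let $\cS$ be a positive topology, $a\in S$, $U\subseteq S$, and let $P$ be a small proposition. Call a formal closed subset $Z$ \emph{admissible} if $a\elm Z\subseteq U$ implies $P$. Then there is a positive topology $(S,\cov,\pos')$ whose formal closed subsets are exactly the admissible ones.
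\end{lemma}
\begin{proof}
For $V\subseteq S$, let $q(V)$ be the small proposition $(\cJ V\subseteq U)\imp P$, and put
\[
  \cJ'V\defeql\cJ\{x\elm V\mid x=a\imp q(V)\}.
\]
We show that $\cJ'V$ is the largest admissible subset of $V$. It is a formal closed subset of $V$. Suppose that $a\elm\cJ'V\subseteq U$. From $a\elm\cJ'V$ we get $q(V)$, so $\cJ'V=\cJ V$. Thus $\cJ V\subseteq U$, and $q(V)$ gives $P$. Hence $\cJ'V$ is admissible.

Now let $Z\subseteq V$ be admissible. Then $Z\subseteq\cJ V$. If $a\elm Z$, then $\cJ V\subseteq U$ implies $a\elm Z\subseteq U$ and hence $P$; that is, $q(V)$ holds. So $Z\subseteq\{x\elm V\mid x=a\imp q(V)\}$, and $Z\subseteq\cJ'V$ because $Z$ is formal closed.

It follows that $b\pos'V\defeqiv b\elm\cJ'V$ is a positivity with the required formal closed subsets. They are formal closed in $\cS$, so they split the cover.
\end{proof}

\begin{theorem}\label{thm:Main}
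For every positive topology $\cS$, the following are equivalent.
\begin{enumerate}
\item $\Cont_{\cS}$.
\item $\cS$ is spatial and weakly reducible.
\end{enumerate}
\end{theorem}
\begin{proof}
(1 $\Rightarrow$ 2) Spatiality follows from Proposition~\ref{prop:Three}. Suppose that $a\pos U$, and let $P$ be a small proposition such that $a\pos_{\Ip}U\imp P$. Let $\cT=(S,\cov,\pos')$ be given by Lemma~\ref{lem:Prune}. By the assumption on $P$, every point of $\cS$ is admissible, and so is a point of $\cT$. Thus the identity relation preserves points, and it is a formal map from $\cS$ to $\cT$. By (FM4), $a\pos'U$. Hence $a\elm\cJ'U\subseteq U$, and $P$ holds because $\cJ'U$ is admissible.

\smallskip
\noindent(2 $\Rightarrow$ 1) Let $s\subseteq S\times T$ preserve points. By Lemma~\ref{lem:KS} it remains to prove (FM4). Suppose that $a\mathrel{s}b$ and $a\pos_{\cS}s^*V$. If $\alpha$ is a point with $a\elm\alpha\subseteq s^*V$, then $b\elm s_*\alpha\subseteq V$, so $b\pos_{\cT}V$ because $s_*\alpha$ is formal closed. Thus $a\pos_{\Ip}s^*V$ implies the small proposition $b\pos_{\cT}V$, which therefore holds by weak reducibility.
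\end{proof}

\begin{corollary}\label{cor:Impred}
If $a\pos_{\Ip}U$ is equivalent to a small proposition for all $a$ and $U$, then $\Cont_{\cS}$ is equivalent to bi-spatiality of $\cS$. Impredicatively, this applies to every $\cS$.
\end{corollary}

\section{Unrestricted continuity on the Baire space}\label{sec:Baire}
The formal Baire space $\FBaire$ has base $\FSeq$. Its cover is generated by $a*n\cov\{a\}$ and $a\cov\{a*n\mid n\in\Nat\}$, and its positivity is the greatest one. The formal Cantor space $\FCantor$ is defined in the same way on $\BSeq$.

By a \emph{tree} we mean a subset $Z\subseteq\FSeq$ which contains $\nil$, is closed under initial segments, and contains a one-step extension of each of its elements. Unlike a spread, a tree need not be decidable. By induction on the cover, the trees are the inhabited subsets which split the cover, that is, the inhabited formal closed subsets of $\FBaire$. The points of $\FBaire$, called \emph{choice sequences}, are the trees with exactly one element of each length \cite[Proposition 3.3]{KS}. A \emph{path} of $Z$ is a choice sequence contained in $Z$.

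A subset $U\subseteq\FSeq$ is a \emph{bar} if it meets every choice sequence, \emph{monotone} if it is closed under extension, and \emph{inductive} if $(\forall n)\,a*n\elm U$ implies $a\elm U$. We use the following principles.
\begin{description}
\item[$\mBI$] Every inductive subset which includes a monotone bar contains $\nil$.
\item[$\DC_{\Nat}$] Every tree has a path.
\item[$\wDC_{\Nat}$] For every tree $Z$, $\weak(Z\text{ has a path})$.
\end{description}
We write $\DC_2$ and $\wDC_2$ for the restrictions to trees contained in $\BSeq$. The last four principles are consequences of dependent choice.

The next lemma adapts the description of reducibility by paths due to Ciraulo and Sambin \cite{CS}.

\begin{lemma}\label{lem:Tree}
$\FBaire$ is reducible if and only if $\DC_{\Nat}$ holds, and weakly reducible if and only if $\wDC_{\Nat}$ holds. The same is true of $\FCantor$ with $\DC_2$ and $\wDC_2$.
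\end{lemma}
\begin{proof}
If $Z$ is a tree, then $\nil\pos Z$, and $\nil\pos_{\Ip}Z$ says that $Z$ has a path. Conversely, suppose that $a\pos V$. Then $\cJ V$ is a tree containing $a$. Those of its elements which extend $a$ or are initial segments of $a$ form a tree $Z$, and every path $\alpha$ of $Z$ satisfies $a\elm\alpha\subseteq V$. This proves both equivalences, since $\weak$ is monotone. The proof for $\FCantor$ is identical.
\end{proof}

\begin{theorem}\label{thm:Baire}
The following are equivalent.
\begin{enumerate}
\item $\Cont_{\FBaire}$.
\item $\mBI$ and $\wDC_{\Nat}$.
\end{enumerate}
Impredicatively, or under unique choice from $\Nat$ to $\Nat$, they are also equivalent to the conjunction of $\mBI$ and $\DC_{\Nat}$, and to bi-spatiality of $\FBaire$.
\end{theorem}
\begin{proof}
Spatiality of $\FBaire$ is equivalent to $\mBI$ \cite[Theorem 3.10]{KS}, so the first assertion follows from Theorem~\ref{thm:Main} and Lemma~\ref{lem:Tree}. Under unique choice every choice sequence is given by an operation from $\Nat$ to $\Nat$. These operations form a set, so Corollary~\ref{cor:Impred} applies.
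\end{proof}

\section{Unrestricted continuity on real numbers}\label{sec:Real}
The formal reals $\FReal$ and the formal unit interval $\FUInt$ are defined in \cite[Definition 4.1]{KS}. Their base consists of the rational intervals $(p,q)$ with $p<q$, and they have the greatest positivity. We write $(p',q')\Subset(p,q)$ if $p<p'$ and $q'<q$. By induction on the cover, a subset $Z$ is formal closed in $\FReal$ if and only if
\begin{enumerate}
\item[(R1)] every interval which includes an element of $Z$ belongs to $Z$;
\item[(R2)] if $(p,q)\elm Z$, then $(p',q')\elm Z$ for some $(p',q')\Subset(p,q)$;
\item[(R3)] if $(p,q)\elm Z$ and $p<p'<q'<q$, then $(p,q')\elm Z$ or $(p',q)\elm Z$.
\end{enumerate}
For $\FUInt$ one adds
\begin{enumerate}
\item[(R4)] there is no $(p,q)\elm Z$ with $q<0$ or $1<p$.
\end{enumerate}
The points are the subsets $\{(p,q)\mid p<x<q\}$, where $x$ is a Dedekind real, lying in $[0,1]$ in the case of $\FUInt$.

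Spatiality of either topology is equivalent to the Heine--Borel theorem $\HB$ for $[0,1]$ \cite[Theorem 4.3]{KS}. Spatiality of $\FCantor$ is equivalent to the fan theorem $\FAN$ \cite{FG,GS}: if $B\subseteq\BSeq$ meets every binary choice sequence, then there is $m$ such that every $a\in\BSeq$ of length $m$ has an initial segment in $B$. Moerdijk \cite{Moerdijk} showed that $\HB$ does not imply $\FAN$. We shall see that this difference between $\FUInt$ and $\FCantor$ disappears for the unrestricted principle.

We need two families of intervals indexed by $\BSeq$. Given $I_{\nil}$, define $I_a$ recursively: if $I_a=(u,v)$, then
\begin{equation}\label{eq:Split}
  I_{a*0}\defeql\Bigl(u,\frac{u+2v}{3}\Bigr),
  \qquad
  I_{a*1}\defeql\Bigl(\frac{2u+v}{3},v\Bigr).
\end{equation}
Next, let $K_a=[x_a,x_a+3^{-\lh a}]$ be the closed intervals in the construction of the middle-third Cantor set. Let $L_a$ be the open interval obtained by extending $K_a$ by $3^{-\lh a-1}$ on each side. Then $L_{a*i}\subseteq L_a$, and the $L_a$ with $a$ of a given length are pairwise disjoint. Moreover,
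\begin{equation}\label{eq:Short}
  \text{an interval of length less than $3^{-\lh a-1}$ which meets $K_a$ is included in $L_a$.}
\end{equation}

\begin{lemma}\label{lem:RealRed}
Each of $\FReal$ and $\FUInt$ is reducible if and only if $\DC_2$ holds, and weakly reducible if and only if $\wDC_2$ holds.
\end{lemma}
\begin{proof}
Suppose that $(p,q)\pos V$. By (R2), take $I_{\nil}\Subset(p,q)$ in $\cJ V$. By (R1) and (R3), $\{a\mid I_a\elm\cJ V\}$ is a tree. Given a path $\gamma$ of this tree, put
\[
  \alpha\defeql\{(u,v)\mid(\exists a\elm\gamma)\,I_a\Subset(u,v)\}.
\]
The intervals $I_a$ with $a\elm\gamma$ are nested and their lengths tend to $0$, so $\alpha$ is filtering and satisfies (R1)--(R3). Also $(p,q)\elm\alpha\subseteq\cJ V$, which gives (R4) in the case of $\FUInt$. Thus the existence of a path implies $(p,q)\pos_{\Ip}V$.

Conversely, let $Z\subseteq\BSeq$ be a tree, and put
\[
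  V\defeql\{(p,q)\mid(\exists a\elm Z)\,K_a\subseteq(p,q)\}.
\]
Then $V$ satisfies (R1)--(R4); for (R3), extend $a$ within $Z$ until $K_a$ is shorter than $q'-p'$. Hence $(-1,2)\pos V$. Let $x$ be a real all of whose neighbourhoods belong to $V$. For each $n$, it has a neighbourhood of length less than $3^{-n-1}$. This includes some $K_b$ with $b\elm Z$, and necessarily $\lh b>n$. Then $\overline{b}n\elm Z$, and $x\in L_{\overline{b}n}$ by \eqref{eq:Short}. By disjointness, $\{a\mid x\in L_a\}$ is a path of $Z$. Thus $(-1,2)\pos_{\Ip}V$ implies that $Z$ has a path.
\end{proof}

\begin{lemma}\label{lem:Fan}
Under $\wDC_2$, the principles $\HB$ and $\FAN$ are equivalent.
\end{lemma}
\begin{proof}
It is well known that $\FAN$ implies $\HB$: given a cover $U$ of $[0,1]$, take $I_{\nil}=(0,1)$ and apply $\FAN$ to the set of $a$ such that $I_a\Subset(p,q)$ for some $(p,q)\elm U$.

Assume $\HB$ and $\wDC_2$, and let $B$ meet every binary choice sequence. Let $U$ consist of the intervals $L_b$ with $b\elm B$, together with the intervals which, for some $n$, are disjoint from all $K_a$ with $\lh a=n$. We claim that $U$ covers $[0,1]$. Fix $x\in[0,1]$, let $P$ be the small proposition that $x$ lies in an element of $U$, and put
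\[
  Z\defeql\{a\in\BSeq\mid P\vee x\in L_a\}.
\]
Clearly $Z$ contains $\nil$ and is closed under initial segments. Suppose that $x\in L_a$ with $\lh a=n$, and take a rational neighbourhood of $x$ of length less than $3^{-n-2}$. If it meets no $K_b$ with $\lh b=n+1$, then $P$ holds. Otherwise $x\in L_b$ for such a $b$ by \eqref{eq:Short}, and $b$ extends $a$ by disjointness. So $Z$ is a tree. A path of $Z$ meets $B$, which implies $P$. Hence $P$ holds by $\wDC_2$, and the claim is proved.

By $\HB$ there is a finite subcover. Let $m$ bound the lengths $\lh b$ and the numbers $n$ which witness that its elements belong to $U$. If $\lh a=m$, then $x_a$ lies in $K_{\overline{a}n}$ for all $n\le m$. So an element of the subcover containing $x_a$ must be some $L_b$ with $b\elm B$ and $\lh b\le m$. By disjointness, $b$ is an initial segment of $a$.
\end{proof}

\begin{theorem}\label{thm:Real}
The following are equivalent.
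\begin{enumerate}
\item $\Cont_{\FUInt}$.
\item $\Cont_{\FReal}$.
\item $\Cont_{\FCantor}$.
\item $\FAN$ and $\wDC_2$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:Main} and Lemma~\ref{lem:RealRed}, each of (1) and (2) is equivalent to $\HB+\wDC_2$, and so to (4) by Lemma~\ref{lem:Fan}. The equivalence of (3) and (4) follows from Theorem~\ref{thm:Main} and Lemma~\ref{lem:Tree}.
\end{proof}

\section{Independence of the continuity principles}\label{sec:Indep}
Let $\dBI$ and $\pBI$ be the restrictions of $\mBI$ to monotone bars which are, respectively, decidable and $\Pi^0_1$. Here $U$ is $\Pi^0_1$ if $a\elm U\leftrightarrow(\forall n)\,(a,n)\elm D$ for some decidable $D$. The principles $\mathrm{D}\text{-}\Cont_{\FBaire,\FNat}$ and $\Pi^0_1\text{-}\Cont_{\FBaire,\FNat}$ restrict $\Cont_{\FBaire,\FNat}$ to monotone partial functions whose domains have these forms. They are equivalent to $\dBI$ and $\pBI$, and $\dBI$ is equivalent to its usual form without monotonicity \cite[Propositions 3.13 and 3.20]{KS}.

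Intuitionistic set theory $\IZF$ interprets $\MF$, with sets and collections read as sets and all propositions small. We write $\DC$ for the full axiom of dependent choice. The rest of the paper proves the following theorem.

\begin{theorem}\label{thm:Strict}
No implication in \eqref{eq:Chain} can be reversed in $\MF$. More precisely:
\begin{enumerate}
\item $\MF+\Cont_{\FBaire}$ does not prove that $\FBaire$ is reducible.
\item $\IZF+\mBI$ does not prove $\Cont_{\FBaire,\cT}$ for a certain $\cT$ whose base has two elements.
\item $\IZF+\DC+\pBI$ does not prove $\mBI$.
\item $\IZF+\DC+\dBI$ does not prove $\pBI$.
\end{enumerate}
\end{theorem}

By Theorem~\ref{thm:Baire}, one cannot add impredicativity or unique choice in (1), nor dependent choice in (2).

\subsection{Topological models}
Every topological space $X$ gives a model of $\IZF$ whose truth values are the open subsets of $X$ \cite{FH,Grayson}. Over an open set $O$, a subset $U\subseteq\FSeq$ is a family of open sets $\tv{a\elm U}\subseteq O$, and a choice sequence is a continuous map $O\to\Nat^{\Nat}$. Such a $U$ is a bar if and only if $O=\bigcup_k\tv{\overline{\xi}k\elm U}$ for every $\xi\in\Nat^{\Nat}$. Indeed, near a given point, a continuous map agrees with a constant one on any prescribed initial segment.

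We shall use the standard fact that $\DC$ is valid over $X$ if every open cover of an open subset of $X$ has a refinement by pairwise disjoint open sets. In that case an existential statement valid over $O$ has a witness over the whole of $O$, obtained by patching, and witnesses can be chosen successively.

\begin{definition}
An \emph{obstruction} on an open set $O\subseteq X$ is a pair of families $(F_a)$ and $(G_a)$ of closed subsets of $O$, indexed by $\FSeq$, such that
\begin{enumerate}
\item[(O1)] $F_{\nil}\ne\emptyset$ and $F_a=\cl_O\bigcup_nF_{a*n}$;
\item[(O2)] $F_a\subseteq G_a$ and $G_{a*n}\subseteq G_a$;
\item[(O3)] $\bigcap_kG_{\overline{\xi}k}=\emptyset$ for every $\xi\in\Nat^{\Nat}$.
\end{enumerate}
It is \emph{decidable} if each $G_a$ is clopen in $O$. It is $\Pi^0_1$ if each $G_a$ is the closure in $O$ of a countable union of clopen subsets of $O$.
\end{definition}
An obstruction of any of these kinds restricts to one of the same kind on each smaller open set which meets $F_{\nil}$.

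\begin{lemma}\label{lem:Obstruction}
$\mBI$ is valid over $X$ if and only if no open subset of $X$ carries an obstruction. The same holds for $\dBI$ and decidable obstructions, and for $\pBI$ and $\Pi^0_1$ obstructions.
\end{lemma}
\begin{proof}
In each principle, the inductive subset $V$ which includes the monotone bar $U$ may be assumed monotone: replace it by $\{a\mid(\forall b)\,a*b\elm V\}$. Put $G_a=O\setminus\tv{a\elm U}$ and $F_a=O\setminus\tv{a\elm V}$. Then (O1) says that $V$ is monotone and inductive over $O$, and that $\nil\elm V$ does not hold on the whole of $O$. Conditions (O2) and (O3) say that $U$ is a monotone bar included in $V$. Decidable truth values are the clopen sets, and countable meets are interiors of intersections. The witness $D$ for a $\Pi^0_1$ bar exists locally, so it exists over $O$ after we shrink $O$ around a point of $F_{\nil}$.
\end{proof}

\begin{lemma}\label{lem:Crowded}
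In an obstruction, no subspace $F_a$ has an isolated point.
\end{lemma}
\begin{proof}
By (O1), an isolated point of $F_a$ belongs to some $F_{a*n}$ and is isolated there. Repeating this step contradicts (O3).
\end{proof}

The next lemma is known (cf.\ \cite{FH,Moschovakis}).

\begin{lemma}\label{lem:Complete}
$\mBI$ is valid over every completely metrisable space.
\end{lemma}
\begin{proof}
Given an obstruction on $O$, fix a complete metric on $O$. By (O1) we can choose $\xi$ and points $x_k\in F_{\overline{\xi}k}$ with $d(x_k,x_{k+1})<2^{-k}$. Their limit lies in every $F_{\overline{\xi}k}$, contrary to (O3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Strict}(2)]
Let $\cT$ have base $\{0,1\}$, with
\[
  i\cov V\defeqiv(\exists j\elm V)\,i\le j,
  \qquad
  i\pos V\defeqiv i\elm V\amp 1\elm V\amp\neg\neg(0\elm V).
\]
This is a positive topology. Its points are the subsets $\beta$ with $1\elm\beta$ and $\neg\neg(0\elm\beta)$.

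We work over $X=(0,1)$, where $\mBI$ is valid by Lemma~\ref{lem:Complete}. Take the intervals \eqref{eq:Split} with $I_{\nil}=X$, and put $I_a=\emptyset$ if $a$ is not binary. Since $I_a=\bigcup_nI_{a*n}$, the assignment $\tv{a\elm Z}=I_a$ defines a tree $Z$. Let $W=\{a\mid\neg(a\elm Z)\}$, and define $s$ by $s^-0=W$ and $s^-1=\FSeq$.

As $X$ is locally connected, every choice sequence $\alpha$ is locally equal to a constant $\xi$. The intersection of the closures of the $I_{\overline{\xi}k}$ has at most one point, so $\tv{\alpha\meets W}$ is dense. Hence $\neg\neg(\alpha\meets W)$ is valid, and $s$ preserves points. On the other hand $Z\subseteq s^*\{1\}$, so $s^-1\pos_{\FBaire}s^*\{1\}$. Since $1\pos_{\cT}\{1\}$ is false, (FM4) fails.
\end{proof}

\subsection{Models of dependent choice}
We use a variant of Michael's line \cite{Michael}. Let $K$ be a compact zero-dimensional Hausdorff space, and let $Q=\{q_0,q_1,\dots\}$ be a countable dense subspace without isolated points. Let $\mathfrak{I}$ be an ideal of subsets of $K\setminus Q$. We denote by $X(K,Q,\mathfrak{I})$ the set $K$ with the topology whose basic open sets are
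\[
  \{d\}\quad(d\in K\setminus Q),
  \qquad
  B\setminus N\quad(B\text{ clopen in }K,\ N\in\mathfrak{I}).
\]
These sets are all clopen. The subspace $Q$ is closed and keeps its topology. By Lemma~\ref{lem:Crowded}, every obstruction has $F_a\subseteq Q$ for all $a$.

\begin{lemma}\label{lem:Michael}
Over $X(K,Q,\mathfrak{I})$, $\DC$ is valid and $\mBI$ is not.
\end{lemma}
\begin{proof}
Given an open cover of an open set $O$, choose for each point of $Q\cap O$ a clopen neighbourhood inside a member of the cover. Make these countably many sets disjoint by subtracting from each its predecessors. Together with the singletons of the remaining points of $O$, they form a disjoint open refinement. So $\DC$ is valid.

Define clopen subsets $B_a$ of $K$ by recursion, starting from $B_{\nil}=K$. If $q_n\in B_a$ and $q_n\ne q_{\lh a}$, let $B_{a*n}\subseteq B_a$ contain $q_n$ but not $q_{\lh a}$. Otherwise let $B_{a*n}=\emptyset$. Put
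\begin{equation}\label{eq:F}
  F_a\defeql B_a\cap Q.
\end{equation}
Then $\bigcup_nF_{a*n}=F_a\setminus\{q_{\lh a}\}$, which is dense in $F_a$. This gives (O1). Since $q_k\notin F_a$ when $\lh a>k$, we obtain an obstruction by taking $G_a=F_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Strict}(4)]
Let $K=\{0,1\}^{\Nat}$, let $Q$ be a countable dense subset, and let $X=X(K,Q,\{\emptyset\})$.

We first construct a $\Pi^0_1$ obstruction. Let $c_0,c_1,\dots$ be distinct points of $K\setminus Q$ which form a dense subset of $K$. With $B_a$ and $F_a$ as in \eqref{eq:F}, put
\[
  C_a\defeql\{c_j\mid j\ge\lh a\}\cap B_a.
\]
This is a countable union of clopen singletons of $X$. It is dense in $B_a$ for the topology of $K$, so its closure in $X$ is $G_a=C_a\cup F_a$. Conditions (O2) and (O3) are immediate. Hence $\pBI$ is not valid.

Now suppose that $(F_a),(G_a)$ is any decidable obstruction on an open set $O$. We choose $\xi$ and a decreasing sequence of clopen subsets $A_k$ of $K$ with
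\[
  A_k\subseteq G_{\overline{\xi}k},\qquad A_k\cap F_{\overline{\xi}k}\ne\emptyset.
\]
The open set $G_{\nil}$ contains a point of $F_{\nil}\subseteq Q$, and so includes a clopen neighbourhood $A_0$ of that point in $K$. Given $A_k$, by (O1) there are $n$ and a point $q\in A_k\cap F_{\overline{\xi}k*n}$. Put $\xi(k)=n$. Since $q\in Q$ and $G_{\overline{\xi}k*n}$ is open, we can take $A_{k+1}\subseteq A_k\cap G_{\overline{\xi}k*n}$ containing $q$. By compactness of $K$ the sets $A_k$ have a common point, contrary to (O3). Hence $\dBI$ is valid.
\end{proof}

For the next model we use a theorem of van Douwen \cite{vanDouwen}: there is a countably infinite regular Hausdorff space $Q$ whose topology is maximal among the topologies without isolated points. In this space, \emph{every subspace without isolated points is open}, because adding it to the topology creates no isolated point.

\begin{proof}[Proof of Theorem~\ref{thm:Strict}(3)]
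Let $Q$ be van Douwen's space. Being countable and regular, it is zero-dimensional. So it is a dense subspace of the Stone space $K$ of its algebra of clopen sets, and each clopen $E\subseteq Q$ is the trace of a unique clopen $\widehat{E}\subseteq K$. Below, ``meagre'' refers to the topology of $K$. Let $\mathfrak{I}$ consist of the meagre sets disjoint from $Q$, and let $X=X(K,Q,\mathfrak{I})$. By Lemma~\ref{lem:Michael}, it suffices to show that there is no $\Pi^0_1$ obstruction.

Observe first that every closed subset $L$ of $X$ disjoint from $Q$ belongs to $\mathfrak{I}$. Indeed, each $q\in Q$ has a basic neighbourhood $B_q\setminus N_q$ disjoint from $L$. So $L$ is included in the union of the nowhere dense set $K\setminus\bigcup_qB_q$ and the countably many sets $N_q$.

Suppose that $(F_a),(G_a)$ is a $\Pi^0_1$ obstruction on $O$. By shrinking $O$, we may assume that it is clopen in $X$. Then $G_a=\cl C_a$, where $C_a$ is a countable union of clopen subsets of $X$. Each $F_a$ is closed in $Q$, and it is open in $Q$ by Lemma~\ref{lem:Crowded} and maximality.

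We claim that $C_a\cap F_a$ is dense in $F_a$. Otherwise there is a non-empty clopen subset $E$ of $Q$ with $E\subseteq F_a\setminus C_a$. Then $\widehat{E}\cap C_a$ is a countable union of closed subsets of $X$ disjoint from $Q$, so it belongs to $\mathfrak{I}$. Hence $\widehat{E}\setminus C_a$ is open in $X$. It includes $E$ and is disjoint from $C_a$, which contradicts $E\subseteq G_a$.

Each $q\in C_a\cap F_a$ has a basic neighbourhood $B_q\setminus N_q$ included in $C_a$. By the claim, the union of these $B_q$ meets $\widehat{F_a}$ in a dense open subset of $\widehat{F_a}$. Therefore $\widehat{F_a}\setminus C_a$ is meagre. By (O1), $\widehat{F_a}\setminus\bigcup_n\widehat{F_{a*n}}$ is also meagre. By the Baire category theorem for $K$, some $x\in\widehat{F_{\nil}}$ avoids all these countably many sets. We can then choose $\xi$ with $x\in\widehat{F_{\overline{\xi}k}}$ for all $k$. It follows that $x\in C_{\overline{\xi}k}\subseteq G_{\overline{\xi}k}$ for all $k$, contrary to (O3).
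\end{proof}

\begin{remark}\label{rem:Compare}
The principle $\pBI$ is equivalent to the statement that every continuous map from the points of $\FBaire$ to those of $\FNat$ is induced by some formal map \cite[Theorem 3.21]{KS}, and hence to Kawai's continuous bar induction \cite{KawaiFormal,KawaiBar}. So these principles lie strictly between $\dBI$ and $\mBI$, even under $\DC$.

Lubarsky and Diener \cite{LD} separated four versions of the fan theorem over $\IZF$. Their argument for $\Pi^0_1$ bars over a connected Heyting algebra adapts to bar induction, so the point of Theorem~\ref{thm:Strict}(3) is that dependent choice holds. Our separations do not come from a failure of the fan theorem, since $\FAN$ is valid in every topological model \cite{FH}.
\end{remark}

\subsection{A predicative model}
To prove Theorem~\ref{thm:Strict}(1) we need a model of $\MF$ in which not every proposition is small and unique choice fails. We interpret types by assemblies and propositions without realisers, which is a known way of refuting choice principles in type theory (cf.\ Streicher \cite{Streicher}).

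Working in $\IZF$, let $\Omega$ be the set of truth values, and let $\Omega_s\subseteq\Omega$ satisfy the following conditions.
\begin{enumerate}
\item[(S1)] $\Omega_s$ contains $\bot$ and is closed under $\wedge$, $\vee$, $\imp$, and $\Nat$-indexed meets and joins.
\item[(S2)] If $p\in\Omega_s$, and $p$ implies $q\in\Omega_s$, then $p\wedge q\in\Omega_s$.
\item[(S3)] If an operator on predicates on $\Nat$ is defined by a positive first-order formula with $\Omega_s$-valued parameters, then its least and greatest fixed points are $\Omega_s$-valued.
\end{enumerate}

\begin{lemma}\label{lem:Asm}
There is an interpretation of $\MF$ in which the subsets of $\FSeq$ are the $\Omega_s$-valued predicates, $\mathcal{P}(1)$ is $\Omega_s$, and the connectives and quantifiers have their ordinary meaning.
\end{lemma}
\begin{proof}
An \emph{assembly} is a set together with a realisability relation between natural numbers and its elements, such that every element has a realiser. We interpret a context by an assembly, a collection by a family of assemblies, and a term by a section which is tracked on realisers by a partial recursive function. Substitution is composition, and judgemental equality is equality. The empty set, the singleton, dependent sums and products, disjoint sums and lists have their usual interpretations, with eliminators tracked for every target family. A quotient is the set of equivalence classes, each realised by the realisers of its members. It is effective, and its eliminator is tracked by a code of the function being factored.

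A proposition is a family of truth values. As a collection, a truth value $p$ is the assembly $\{0\mid p\}$, with every number realising its element. Connectives, quantifiers and equality are read in $\IZF$ without reference to realisers. The logical rules are sound, because proof terms are tracked by constants and propositions are eliminated only into propositions. We interpret $\mathcal{P}(1)$ by $\Omega_s$, with every number realising every element. Then $\mathcal{P}(A)$ consists of all functions from $A$ to $\Omega_s$.

It remains to check that small propositions take values in $\Omega_s$. Write $n\sim_Am$ if $n$ and $m$ realise the same element of $A$. Call $A$ \emph{small} if each $n$ realises at most one element, denoted by $[n]$, and $\sim_A$ is $\Omega_s$-valued. We show by simultaneous induction on derivations that sets are families of small assemblies and small propositions are $\Omega_s$-valued.

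Under the hypotheses of (S2), both $p\wedge q$ and $p\imp q$ belong to $\Omega_s$, the latter being equal to $p\imp p\wedge q$. The quantifiers over a small $A$ can be written as
\[
  \exists n\,\bigl(n\sim_An\wedge\varphi([n])\bigr),
  \qquad
  \forall n\,\bigl(n\sim_An\imp\varphi([n])\bigr),
\]
so they preserve $\Omega_s$. The equality of $[n]$ and $[m]$ is $n\sim_Am$, and equality in $\mathcal{P}(1)$ is logical equivalence. For dependent sums, dependent products and quotients, the relation $\sim$ is given respectively by
\begin{align*}
  \langle n,k\rangle\sim\langle m,l\rangle&\iff n\sim_Am\wedge k\sim_{B([n])}l,\\
  e\sim e'&\iff\forall n,m\,\bigl(n\sim_Am\imp e\cdot n\sim_{B([n])}e'\cdot m\bigr),\\
  n\sim m&\iff n\sim_An\wedge m\sim_Am\wedge R([n],[m]),
\end{align*}
where the second line includes the assertion that the Kleene applications are defined. These relations are $\Omega_s$-valued by (S1) and (S2), and a realiser determines its element in each case. For disjoint sums and lists, $\sim$ is defined componentwise, and for a small proposition $p$ it is constantly $p$.

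Finally, we interpret generated covers and positivities by the corresponding least and greatest fixed points in $\IZF$. These satisfy induction and coinduction for arbitrary propositions. When their defining clauses are rewritten on realisers as above, they become operators of the form in (S3). So they are $\Omega_s$-valued.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Strict}(1)]
Let $X=(0,1)$ and $E=\Nat^{\Nat}$. There is a continuous open surjection $f\colon E\to X$, as there is onto every non-empty Polish space \cite[Section 7]{Kechris}. Let $Y$ be the disjoint union of the sets $X$ and $E$, and let $r\colon Y\to X$ be the identity on $X$ and $f$ on $E$. Give $Y$ the topology whose basic open sets are the open subsets of $E$ and the sets $r^{-1}V$ with $V$ open in $X$. Then $r$ is continuous and open. Hence $r^{-1}$ commutes with interiors, and preserves all joins, meets and implications of open sets.

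We work in the model of $\IZF$ over $Y$. For open sets $p\subseteq O$, declare that $p\in\Omega_s$ holds over $O$ if
\[
  y\in p\iff r(y)\in p\qquad\text{whenever } y\in O\text{ and }r(y)\in O.
\]
This condition is local and stable under restriction, so it defines a subset of $\Omega$ in the model. Over an open subset of $E$ it is vacuous. Over $r^{-1}V$ it says that $p=r^{-1}V'$ for some open $V'\subseteq V$.

It suffices to check (S1)--(S3) over the sets $r^{-1}V$. Condition (S1) follows from the preservation properties of $r^{-1}$. So does (S3), because the fixed points are computed by transfinite iteration of the operator, with joins or meets at limit stages. For (S2), if $p=r^{-1}V'$ and $q\in\Omega_s$ holds over $p$, then $p\cap q$ is of the form $r^{-1}V''$. Thus Lemma~\ref{lem:Asm} gives a model of $\MF$.

Let $e$ be the truth value given by the open set $E$. The following are valid.
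\begin{enumerate}
\item[(i)] If $e$, then $\Omega_s=\Omega$, and $\mBI$ and $\DC_{\Nat}$ hold.
\item[(ii)] If $p\in\Omega_s$ and $e\imp p$, then $p$.
\end{enumerate}
For (i), note that $E$ is complete, and that open covers of its open subsets have disjoint open refinements. For (ii), if $r^{-1}V'$ includes $E\cap r^{-1}V$, then $V'\supseteq V$ because $f$ is surjective.

Consider an instance of $\mBI$ or $\wDC_{\Nat}$ in the model of $\MF$, and assume its hypotheses. Its conclusion, $\nil\elm V$ or $P$, belongs to $\Omega_s$. By (i), the conclusion follows from $e$, and so it holds by (ii). Hence $\mBI$ and $\wDC_{\Nat}$ are valid. By Theorem~\ref{thm:Baire}, so is every instance of $\Cont_{\FBaire}$.

Now take the intervals \eqref{eq:Split} with $I_{\nil}=X$, and define an $\Omega_s$-valued binary tree $Z$ by $\tv{a\elm Z}=r^{-1}I_a$. If $\DC_2$ were valid, $Z$ would have an $\Omega_s$-valued path $\alpha$ over $r^{-1}V$ for some non-empty open interval $V$. Write $\tv{a\elm\alpha}=r^{-1}V_a$. For each $k$, the open sets $V_a$ with $\lh a=k$ are disjoint and cover $V$. By connectedness, $V=V_a\subseteq I_a$ for some $a$ of length $k$. This is impossible for large $k$. So $\DC_2$ is not valid, and neither is reducibility of $\FBaire$, by Lemma~\ref{lem:Tree}.
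\end{proof}

\begin{corollary}
For each of $\cS=\FBaire$, $\FCantor$, $\FReal$ and $\FUInt$, the schema $\Cont_{\cS}$ is strictly weaker than bi-spatiality of $\cS$ over $\MF$.
\end{corollary}
\begin{proof}
The last model satisfies $\mBI$ and $\wDC_{\Nat}$, hence also $\FAN$ and $\wDC_2$, but it does not satisfy $\DC_2$. Apply Theorems~\ref{thm:Baire} and~\ref{thm:Real} and Lemmas~\ref{lem:Tree} and~\ref{lem:RealRed}.
\end{proof}

\end{document}
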